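\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ft}{\widehat}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\org}{\mathfrak{o}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Sign Uncertainty Principles from a Pointwise Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a shorter proof of the operator sign uncertainty principle of Gon\c{c}alves, Oliveira e Silva \& Ramos. It consists of one pointwise inequality and one application of H\"older's inequality. The argument dispenses with one of the three norm hypotheses, covers the endpoint exponents $(p,q)=(\infty,1)$, and yields the best possible constant. The orthonormal sign uncertainty principle of the same authors turns out to be a special case, so it needs no separate argument, and its constant improves from $\frac1{16}$ to the optimal value $\frac14$.
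\end{abstract}

\section{Introduction}

An uncertainty principle limits how much can be prescribed about a function and its Fourier transform at the same time. For Heisenberg the prescribed feature was variance, and for Hardy it was the rate of decay; see the survey \cite{FS97}. Bourgain, Clozel \& Kahane \cite{BCK10} found in 2010 that signs obey a restriction of the same kind, and Cohn \& Gon\c{c}alves \cite{CG19} later found a companion statement related to sphere packing.

Both results can be stated at once. Fix a sign $s\in\{+1,-1\}$, and write
\[
\ft f(\xi)=\int_{\R^d}f(x)e^{-2\pi i\langle x,\xi\rangle}\dd x,
\qquad
r(f)=\inf\{r>0: f(x)\geq 0\text{ whenever }|x|\geq r\}.
\]
Let $\A_s(d)$ be the infimum of $\sqrt{r(f)\,r(s\ft f\,)}$ over all nonzero, even, continuous $f:\R^d\to\R$ with $f,\ft f\in L^1(\R^d)$, $\ft f(0)\leq 0$ and $sf(0)\leq 0$. Then $\A_s(d)>0$.

Gon\c{c}alves, Oliveira e Silva \& Ramos \cite{GOSR23} showed that this phenomenon persists for pairs of functions on arbitrary measure spaces, as soon as the two functions are linked by three norm inequalities. The purpose of this note is to simplify the proof of their theorem. The simpler argument proves the following stronger statement, in which only two norm inequalities appear. Throughout, functions on measure spaces are real-valued and identified when equal almost everywhere, and $p'$ is the exponent conjugate to $p$.

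\begin{theorem}[Sharp Operator Sign Uncertainty Principle]\label{thm:op}
Let $(X,\mu)$ and $(Y,\nu)$ be measure spaces, and let $1<p\leq\infty$, $1\leq q<\infty$ and $a,c>0$. Suppose that $f\in L^1(X,\mu)$ and $g\in L^1(Y,\nu)$ are not both zero, and that:
\begin{itemize}
\item[\textup{(i)}] $\|g\|_{\infty}\leq a\|f\|_{1}$;
\item[\textup{(ii)}] $\|f\|_{p}\leq c\|g\|_{q}$;
\item[\textup{(iii)}] $\int_X f\dd\mu\leq 0$ and $\int_Y g\dd\nu\leq 0$.
\end{itemize}
Then
\begin{equation}\label{eq:op}
\mu(\{f<0\})^{\frac1{p'}}\,\nu(\{g<0\})^{\frac1q}\geq \frac{1}{2^{1+\frac1q}\,ac}.
\end{equation}
\end{theorem}

The original theorem concerns families of pairs $(f,g)$, but both its hypotheses and its conclusion apply to one pair at a time. It is therefore the following consequence.

\begin{corollary}[{\cite[Theorem 1.1]{GOSR23}}]\label{cor:orig}
In the setting of Theorem \ref{thm:op}, assume also that $1<p,q<\infty$ and that $\|g\|_q\leq b\|f\|_p$ for some $b>0$. Then
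\begin{equation}\label{eq:orig}
\mu(\{f<0\})^{\frac1{p'}}\,\nu(\{g<0\})^{\frac1q}\geq a^{-1}b^{-\frac{q'}q}(2c)^{-q'}.
\end{equation}
\end{corollary}

The simplification lies in the treatment of $g$. In \cite[\S5.1]{GOSR23}, the norm $\|g\|_q$ is interpolated between $L^1$ and $L^\infty$, and the $L^1$-norm is estimated by the sign condition and H\"older's inequality on $\{g<0\}$. This makes $\|g\|_q$ reappear. It is then traded for $\|f\|_p$ through the hypothesis involving $b$, a power of $\|f\|_p$ is cancelled, and a root of order $q-1$ is extracted. We replace all of these steps by integrating the inequality
\begin{equation}\label{eq:point}
|t|^q\leq t+2\cdot\one_{\{t<0\}}\qquad(-1\leq t\leq 1,\ q\geq 1).
\end{equation}
It holds because $t^q\leq t$ on $[0,1]$, while $|t|^q\leq 1\leq t+2$ on $[-1,0)$.

The second main theorem of \cite{GOSR23} deals with orthonormal expansions, in the following framework. Let $X$ be a metric space with a Borel probability measure $\lambda$, write $B(x,r)$ for its closed balls, and let $\N=\{0,1,2,\ldots\}$.

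\begin{definition}[Admissible basis]\label{def:adm}
An orthonormal basis $\{\varphi_n\}_{n\in\N}$ of $L^2(X,\lambda)$ is admissible at a point $\org\in X$ if $\varphi_0\equiv1$, each $M_n:=\|\varphi_n\|_\infty$ is finite, and the average of $\varphi_n$ over $B(\org,r)$ tends to $M_n$ as $r\to0^+$.
\end{definition}

Set $\ft f(n)=\int_X f\varphi_n\dd\lambda$. If $f\in L^2(X,\lambda)$ and $\sum_n|\ft f(n)|M_n<\infty$, then the expansion of $f$ converges to $f$ in $L^\infty$. Hence the averages of $f$ over $B(\org,r)$ converge as $r\to0^+$, and their limit is
\begin{equation}\label{eq:value}
f(\org):=\sum_{n=0}^\infty \ft f(n)M_n.
\end{equation}

\begin{theorem}[Sharp Orthonormal Sign Uncertainty Principle]\label{thm:on}
Let $s\in\{+1,-1\}$, and let $\{\varphi_n\}_{n\in\N}$ be admissible at $\org$. Suppose that $f\in L^2(X,\lambda)$ is nonzero, that $\sum_n|\ft f(n)|M_n<\infty$, and that $\ft f(0)\leq0$ and $sf(\org)\leq 0$. Then
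\begin{equation}\label{eq:on}
\lambda(\{f<0\})\sum_{n:\ s\ft f(n)<0}M_n^2\geq\frac14.
\end{equation}
Consequently, if $f\geq 0$ almost everywhere outside $B(\org,r)$, and $s\ft f(n)\geq0$ for all $n\geq k$, then
\begin{equation}\label{eq:ball}
\lambda(B(\org,r))\sum_{n=0}^{k-1}M_n^2\geq\frac14.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.4]{GOSR23}, which has $\frac1{16}$ in place of $\frac14$ in both inequalities, takes $r$ and $k$ at the last sign changes, and assumes that $s\ft f$ is eventually nonnegative. It is observed in \cite{GOSR23} that the operator principle implies a version of the orthonormal one when $\sup_nM_n<\infty$. The general case is given its own proof in \cite[\S5.2]{GOSR23}, by means of Parseval's identity and two applications of the Cauchy--Schwarz inequality. None of this is needed. Once $\N$ carries the weights $M_n^2$, Theorem \ref{thm:on} is the case $(p,q)=(\infty,1)$, $a=c=1$ of Theorem \ref{thm:op}, whether or not the $M_n$ are bounded.

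At this level of generality, the constants that we obtain are final.

\begin{proposition}[Optimality]\label{prop:sharp}
For no choice of $p,q,a,c$ can the right-hand side of \eqref{eq:op} be increased, even if one adds the hypothesis $\|g\|_q\leq b\|f\|_p$ for some $b\geq c^{-1}$. For either sign $s$, equality in \eqref{eq:on} is attained in the Walsh basis.
\end{proposition}

\subsection{Further Background}

The closest earlier arguments are those of \cite[\S\S5.1--5.2]{GOSR23}, and we know of no other proofs of the two theorems. Our estimate for $f$ is the same as the one used there. It rests on the observation of Bourgain, Clozel \& Kahane \cite{BCK10} that a function with nonpositive integral has at least half of its $L^1$-mass on the set where it is negative. For Fourier eigenfunctions, they combined this with the bound $\|f\|_\infty\leq\|f\|_1$, and the endpoint case of Theorem \ref{thm:op} is a two-function version of their argument. That case also fits the scheme of Wigderson \& Wigderson \cite{WW21}, who derive the support inequality of Donoho \& Stark \cite{DS89}, and many other uncertainty principles, from a pair of $L^1\to L^\infty$ bounds.

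Applying the operator principle to weighted measures is not a new idea either. Carneiro \& Quesada-Herrera \cite[\S1.2]{CQH23} record such an application on $\R^d$, which they attribute to Gon\c{c}alves. The weights $M_n^2$ already occur in the statement of \cite[Theorem 1.4]{GOSR23}, and for Jacobi expansions they are the usual Plancherel weights. Our extremizer for \eqref{eq:on} is a multiple of a character restricted to a coset of a subgroup, as are the extremizers of the Donoho--Stark inequality \cite{MOP04}. What this note adds is the shortcut \eqref{eq:point}, the reduction of one main theorem to the other, and the resulting optimal constants.

For particular operators, much finer information is available by harder methods. Edwin \cite{Ed25} improved the lower bound for $\A_s(d)$ in high dimensions, and it is now known that $\A_s(d)/\sqrt d\to1/\pi$; see \cite{OAI26} and the account in \cite{Ed26}. Lee \cite{Lee26} proved that the normalized constants for cyclic groups of odd order converge to $\A_s(1)$. We neither use nor improve these results.

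\subsection{Outline}

We record consequences for the Fourier transform in \S\ref{sec:groups}, and for convolution operators in \S\ref{sec:conv}. The results stated above are proved in \S\ref{sec:proofs}, which can be read independently of \S\S\ref{sec:groups}--\ref{sec:conv}.

\section{Sign Uncertainty on Abelian Groups}\label{sec:groups}

Let $G$ be a locally compact abelian group with Haar measure $\mu$. Let $\nu$ be the Haar measure on the dual group for which Fourier inversion holds: if $f\in L^1(\mu)$ is continuous and $\ft f\in L^1(\nu)$, then $f(x)=\int\ft f(\chi)\chi(x)\dd\nu(\chi)$ for every $x\in G$; see \cite[Ch.~1]{R62}. If $f$ is real-valued and even, then $g=s\ft f$ is real-valued, and
\[
\|g\|_\infty\leq\|f\|_1,\qquad \|f\|_\infty\leq\|g\|_1,\qquad
\int f\dd\mu=\ft f(0),\qquad \int g\dd\nu=sf(0).
\]
So Theorem \ref{thm:op} applies with $(p,q)=(\infty,1)$ and $a=c=1$.

\begin{corollary}\label{cor:groups}
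Let $s\in\{+1,-1\}$. Let $f:G\to\R$ be nonzero, even and continuous, with $f\in L^1(\mu)$ and $\ft f\in L^1(\nu)$. If $\ft f(0)\leq0$ and $sf(0)\leq0$, then
\[
\mu(\{f<0\})\,\nu(\{s\ft f<0\})\geq\tfrac14.
\]
\end{corollary}

\subsection{Fourier Transform and Fourier Series}

For $G=\R^d$ and $G=\T^d$, this improves the constant $\frac1{16}$ of \cite[\S1 and \S2.3]{GOSR23}. On $\R^d$, with $B_1^d$ the unit ball, it gives
\[
\A_s(d)\geq(2|B_1^d|)^{-\frac1d}.
\]
This is exactly the lower bound of \cite{BCK10,CG19}, obtained here without a reduction to eigenfunctions.

\subsection{Discrete Fourier Transform and Hamming Cube}

For a finite group $G$, Corollary \ref{cor:groups} reads
\[
\#\{f<0\}\cdot\#\{s\ft f<0\}\geq\tfrac14\,\#G.
\]
This gains a factor of $4$ over the bounds for cyclic groups and for the Hamming cube in \cite[\S3.1 and \S3.3]{GOSR23}. On the cube $\{-1,1\}^N$ with $N\geq2$, equality holds for $f(x)=x_2-x_1x_2$. Indeed, this function has mean zero, vanishes at the identity $(1,\ldots,1)$, is negative at $2^{N-2}$ points, and has exactly one Fourier coefficient of each sign.

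\section{Sign Uncertainty for Convolution Operators}\label{sec:conv}

The next bound shows the effect of removing the hypothesis involving $b$.

\begin{corollary}\label{cor:conv}
Let $\psi\in L^1(\R^d)$ be real-valued, with $\|\psi\|_\infty\leq a$, $\ft\psi(0)\geq0$, and $c|\ft\psi|\geq1$ on $B_1^d$. Let $f\in L^1(\R^d)$ be real-valued and nonzero, with $\ft f$ supported in $B_1^d$ and $\ft f(0)\leq0$. Then
\[
|\{f<0\}|\,|\{f*\psi<0\}|\geq(8a^2c^2)^{-1}.
\]
\end{corollary}

\begin{proof}
The function $g=f*\psi$ is integrable, with $\|g\|_\infty\leq a\|f\|_1$ and $\int g=\ft f(0)\ft\psi(0)\leq0$. Since $|\ft f|\leq c|\ft g|$, Plancherel's theorem gives $\|f\|_2\leq c\|g\|_2$. Apply Theorem \ref{thm:op} with $p=q=2$, and square.
\end{proof}

The corresponding constant in \cite[Theorem 4.1]{GOSR23} is $(16a^2\|\psi\|_1^2c^4)^{-1}$. The new one does not depend on $\|\psi\|_1$.

\section{Proofs of Main Results}\label{sec:proofs}

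\subsection{Proof of Theorem \ref{thm:op}}

\begin{proof}
Write $E=\{f<0\}$ and $F=\{g<0\}$. By (i), $f$ is nonzero, so we may multiply $f$ and $g$ by the same positive number to arrange that $a\|f\|_1=1$. Then $|g|\leq1$ almost everywhere. Integrating \eqref{eq:point} with $t=g(y)$ and using (iii), we get
\begin{equation}\label{eq:g}
\|g\|_q^q\leq\int_Y g\dd\nu+2\nu(F)\leq2\nu(F).
\end{equation}
Since $|f|=f+2|f|\one_E$, it follows from (iii), H\"older's inequality, (ii) and \eqref{eq:g} that
\begin{equation}\label{eq:f}
\frac1a=\|f\|_1\leq2\int_E|f|\dd\mu\leq2\mu(E)^{\frac1{p'}}\|f\|_p\leq2c\,\mu(E)^{\frac1{p'}}\big(2\nu(F)\big)^{\frac1q}.
\end{equation}
This is \eqref{eq:op}.
\end{proof}

\noindent\emph{Remark.} The product $0\cdot\infty$ never arises. The first inequality in \eqref{eq:f} forces $\mu(E)>0$, while (ii) and \eqref{eq:g} force $\nu(F)>0$.

\subsection{Proof of Corollary \ref{cor:orig}}

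\begin{proof}
We only have to compare constants. Since $f\neq0$ and $g\in L^1\cap L^\infty$, we have $0<\|f\|_p\leq c\|g\|_q<\infty$. Together with $\|g\|_q\leq b\|f\|_p$, this gives $bc\geq1$. As $q'=1+\frac{q'}q>1+\frac1q$, we conclude that
\[
a^{-1}b^{-\frac{q'}q}(2c)^{-q'}=\frac{1}{2^{q'}\,ac\,(bc)^{q'/q}}<\frac1{2^{1+\frac1q}\,ac}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:on}}

\begin{proof}
On $Y=\N$, define
\[
\nu(\{n\})=M_n^2,\qquad g(n)=s\ft f(n)/M_n.
\]
From $\ft f(n)=\int_Xf\varphi_n\dd\lambda$ and $f=\sum_n\ft f(n)\varphi_n$, respectively, we obtain
\[
\|g\|_\infty\leq\|f\|_1,\qquad \|f\|_\infty\leq\sum_{n=0}^\infty|\ft f(n)|M_n=\|g\|_{L^1(\nu)}<\infty.
\]
Moreover, $\int_Xf\dd\lambda=\ft f(0)\leq0$, and $\int_Y g\dd\nu=sf(\org)\leq0$ by \eqref{eq:value}. Theorem \ref{thm:op} with $(p,q)=(\infty,1)$ and $a=c=1$ is then \eqref{eq:on}. Enlarging the two sets of negativity gives \eqref{eq:ball}.
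\end{proof}

\subsection{Proof of Proposition \ref{prop:sharp}}

\begin{proof}
Let $X=Y=\R$ with Lebesgue measure. For $0<\varepsilon<1$ and $\ell>0$, put
\[
f=\varepsilon\one_{[0,1/\varepsilon)}-\one_{[-1,0)},\qquad g=2a\big(\one_{[0,\ell)}-\one_{[-\ell,0)}\big).
\]
Both integrals vanish, and $\|g\|_\infty=2a=a\|f\|_1$. Since $\|g\|_q=2a(2\ell)^{1/q}$, we can choose $\ell$ so that $c\|g\|_q=\|f\|_p$. Then (i)--(iii) hold, and so does $\|g\|_q\leq b\|f\|_p$ for every $b\geq c^{-1}$. The left-hand side of \eqref{eq:op} equals
\[
\ell^{\frac1q}=\frac{\|f\|_p}{2^{1+\frac1q}\,ac}.
\]
Here $\|f\|_\infty=1$, and for finite $p$ we have $\|f\|_p=(1+\varepsilon^{p-1})^{1/p}\to1$ as $\varepsilon\to0^+$. This proves the first claim.

For the second claim, let $X=[0,1)$ with Lebesgue measure, and let $\rho_j(x)=(-1)^{\lfloor2^jx\rfloor}$ for $j\geq1$. The Walsh basis consists of the products of finitely many distinct $\rho_j$, with the empty product listed first. Each of these functions has modulus $1$ and equals $1$ near $0$. So the basis is admissible at $\org=0$, with all $M_n=1$. The function $f=\rho_2-\rho_1\rho_2$ satisfies $\ft f(0)=f(\org)=0$, is negative exactly on $[\frac34,1)$, and has exactly one coefficient of each sign. For either $s$, the left-hand side of \eqref{eq:on} is therefore $\frac14$.
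\end{proof}

\end{document}
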